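\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}}{\ \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Product-free sets in groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal size of a product-free subset in every finite group $G$ of odd order: the maximal density is the same in $G$ and in its abelianization. This extends the Green--Ruzsa Theorem on sum-free sets to these groups, and to all nilpotent and supersolvable groups.

One of the steps, the $\frac{|G|}3$--Theorem, holds in an arbitrary finite group:

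Let $A$ be a product-free subset of $G$ with $|A|>\frac{|G|}3$. Then $G$ acts transitively on an Andr\'asfai graph in such a way that all the elements of $A$ send a certain vertex to a neighbor.

In particular, the Diananda--Yap formulae hold for all finite groups.
\end{abstract}

\section{Introduction}

A subset $A$ of a finite group $G$ is {\em product-free} if $AA\cap A=\emptyset$. In additive notation, such a set is called {\em sum-free}. We write $\alpha(G)$ for the maximal value of $|A|/|G|$ over the product-free subsets of $G$.

The open middle third of $\Z_q=\Z/q\Z$ is sum-free, and remains so if one of its end points is added. This gives a sum-free set with $\lfloor\frac{q+1}3\rfloor$ elements. Let $G'$ be the commutator subgroup of $G$ and let $m$ be the exponent of $G/G'$. Taking inverse images, we obtain
\begin{equation}\label{lower}
\alpha(G)\ \ge\ \nu(G):=\max_{q\mid m}\ \frac1q\Big\lfloor\frac{q+1}3\Big\rfloor .
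\end{equation}
Three types of groups have to be distinguished:
\begin{itemize}
\item[(I)] $m$ has a prime divisor $\equiv2\pmod 3$. If $p$ is the least one, then $\nu(G)=\frac13+\frac1{3p}$.
\item[(II)] $m$ has no such divisor and $3\mid m$. Then $\nu(G)=\frac13$.
\item[(III)] Every prime divisor of $m$ is $\equiv 1\pmod 3$. Then $\nu(G)=\frac13-\frac1{3m}$.
\end{itemize}

\begin{theirtheorem}[Green--Ruzsa \cite{GR}]\label{gr}
If $G$ is a finite abelian group, then $\alpha(G)=\nu(G)$.
\end{theirtheorem}

Types I and II of this result are due to Diananda and Yap \cite{DY}. Type III was known in special cases, see for example Rhemtulla and Street \cite{RS}, and remained open for more than thirty years.

The problem of the value of $\alpha(G)$ for non-abelian groups goes back to Babai and S\'os \cite{BS} and is surveyed by Kedlaya in \cite{Ked}. Gowers \cite{Gow} proved that $\alpha(G)$ is small when $G$ has no nontrivial representation of small degree. Keevash, Lifshitz and Minzer \cite{KLM} described the extremal sets in large alternating groups. At the other end, (\ref{lower}) shows that $\frac27\le\alpha(G)\le\frac12$ for every nontrivial solvable group. To our knowledge, the exact value was not known even for $p$--groups.

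In Section 5, we solve the problem for all groups of odd order:

\medskip
{\em If $|G|$ is odd, then $\alpha(G)=\nu(G)$.}
\medskip

The {\em Andr\'asfai graph} $\Gamma_d$ has vertex set $\Z_{3d-1}$, two vertices being adjacent if their difference belongs to $\{d,\dots,2d-1\}$. In Section 3, we show that a product-free set of density greater than $\frac13$, in any finite group, comes from an action on one of these graphs. Consequently:

\medskip
{\em Every finite group satisfies $\alpha(G)\le\max(\frac13,\nu(G))$. In particular, $\alpha(G)=\nu(G)$ for every group of type I or II.}
\medskip

Some hypothesis is necessary in type III. The group $A_5$ is transitive on the Petersen graph, which has no triangle, and the elements sending a given vertex to a neighbor form a product-free set. Hence $\alpha(A_5\times\Z_7)\ge\frac3{10}>\frac27=\nu(A_5\times \Z_7)$. For groups of even order and type III, solvable or not, we obtain only the bound $\alpha(G)\le\frac13$.

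Section 3 uses Hamidoune's isoperimetric method \cite{Ham84}. We factor out an atom, and the quotient then satisfies a Cauchy--Davenport inequality, as in the abelian setting of \cite{Ham08}. Sets of density greater than $\frac13$ are within the range of DeVos's classification of critical pairs \cite{DV}, which we do not use. The densities occurring in type III are outside this range.

For type III we keep the plan of Green and Ruzsa: find a character on which $A$ is biased, exclude the fibers close to the identity, and match the other fibers by doubling. Two new difficulties appear. The first is that the bias could come from a representation of higher degree. The second moment bound used in \cite{Gow} is too weak to exclude degree $7$, and we use a third moment. The second is that Kneser's Theorem fails in the kernel of the character. We use instead a bound of Eliahou and Kervaire. Theorem \ref{gr} is not assumed.

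\section{Terminology and preliminaries}

All groups and graphs are finite. The average of a function on $G$ is denoted by $\E$, and the indicator of a set $A$ by $1_A$. For a set $X$ of vertices of a graph, $N(X)$ is the set of vertices having a neighbor in $X$. Notice that $N(X)$ need not contain $X$.

We shall apply the Cauchy--Davenport Theorem in the following form. Let $q$ be a prime and let $U,V,W$ be nonempty subsets of $\Z_q$ with $(U+V)\cap W=\emptyset$. Then
\begin{equation}\label{cd}
|U|+|V|+|W|\le q+1 .
\end{equation}
In particular, if $q=3k+1$ is a prime, a sum-free subset of $\Z_q$ has at most $k$ elements.

Recall also that a sum of $u$ distinct $q$th roots of unity has modulus at most
\begin{equation}\label{beta}
\beta(u)=\frac{\sin(\pi u/q)}{\sin(\pi/q)},
\end{equation}
the maximum being attained by consecutive roots.

The following results will be needed.

\begin{theirtheorem}[Pach \cite{Pach}]\label{pach}
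Let $\Gamma$ be a triangle-free graph in which every independent set has a common neighbor. Then $\Gamma$ is obtained from an Andr\'asfai graph by replacing each vertex by a nonempty set of vertices with equal neighborhoods.
\end{theirtheorem}

\begin{theirtheorem}[Eliahou--Kervaire \cite{EK}]\label{ek}
Let $X$ and $Y$ be nonempty subsets of a solvable group $K$. There is a divisor $h$ of $|K|$ such that
$$|XY|\ge\big(\lceil |X|/h\rceil+\lceil |Y|/h\rceil-1\big)h .$$
\end{theirtheorem}

\begin{theirtheorem}[It\^o, see {\cite[Chapter 14]{Isa}}]\label{ito}
Let $p$ be a prime. If a solvable group has a faithful complex representation of degree less than $p-1$, then its Sylow $p$--subgroup is normal.
\end{theirtheorem}

Finally, a group of odd order is solvable (Feit and Thompson \cite{FT}), and its only real-valued irreducible character is the trivial one (Burnside, see \cite{Isa}).

\section{The $\frac{|G|}3$--Theorem}

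Let $B=B^{-1}$ be a nonempty proper subset of a group $G$. For $X\subset G$, put
$$\partial(X)=|XB|-|X|,\qquad X^*=G\setminus XB .$$
Since $(X\cap Y)B\subset XB\cap YB$, we have
\begin{equation}\label{submod}
\partial(X\cap Y)+\partial(X\cup Y)\le\partial(X)+\partial(Y).
\end{equation}
Call $X$ {\em admissible} if $X$ and $X^*$ are nonempty, and let $\kappa$ be the minimum of $\partial$ on admissible sets. An admissible set attaining this minimum is a {\em fragment}, and a fragment of least cardinality is an {\em atom}. The next lemma is a variant of the basic property of atoms \cite{Ham84}. We include the proof because $B$ need not contain $1$.

\begin{lemma}\label{atom}
There is a subgroup $H$ which is an atom and satisfies $HB=HBH=BH$.
\end{lemma}

\begin{proof}
Let $F$ be a fragment. Since $B$ is symmetric, $F^*B\subset G\setminus F$. Hence $F^*$ is a fragment. Also $|F|+|F^*|+\kappa=|G|$.

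Let $H$ be an atom meeting $F$. The set $H\cap F$ is admissible, so (\ref{submod}) gives $\partial(H\cup F)\le\kappa$. As $|H|\le|F^*|$, we get
$$|(H\cup F)B|\le|H|+|F|-1+\kappa<|G| .$$
Thus $H\cup F$ is admissible. By (\ref{submod}) again, $H\cap F$ is a fragment, and therefore $H\subset F$.

Left translates of atoms are atoms, so we may take $1\in H$. For $h\in H$, the atoms $hH$ and $H$ meet, and hence coincide. So $H$ is a subgroup, and every fragment is a union of left cosets of $H$. Applied to $H^*$, this gives $HB=HBH$. Taking inverses, we get $BH=HBH$.
\end{proof}

\begin{theorem}\label{third}
Let $A$ be a product-free subset of a finite group $G$ with $|A|>\frac{|G|}3$. There are an integer $d\ge1$, a vertex-transitive action of $G$ on $\Gamma_d$ and a vertex $o$, such that $a\cdot o$ is adjacent to $o$ for every $a\in A$. In particular, $|A|\le\frac d{3d-1}|G|$.
\end{theorem}

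\begin{proof}
Put $B=A\cup A^{-1}$. Then $AB\cap A=\emptyset$. Hence $A$ is admissible and $\kappa\le|G|-2|A|$. Let $H$ be given by Lemma \ref{atom}.

Define a graph $\Gamma$ on $V=G/H$, possibly with loops, by joining $xH$ and $yH$ when $x^{-1}y\in HB$. The group $G$ acts transitively on $\Gamma$. Put $v=|V|$, let $d=|HB|/|H|$ be the degree, and let $o$ be the vertex $H$. Then $\kappa=(d-1)|H|$. The definition of $\kappa$, applied to unions of left cosets, gives
\begin{equation}\label{cauchy}
|N(X)|\ge|X|+d-1\qquad\mbox{if }\emptyset\ne X\subset V\mbox{ and }N(X)\neq V .
\end{equation}
The set $A$ is contained in $HB$, which is the union of the $d$ cosets belonging to $N(o)$. We have
$$(d-1)|H|\le|G|-2|A|<\frac{|G|}3<|A|\le d|H| ,$$
so that $3d-2\le v\le 3d-1$. Put $\varepsilon=d-|A|/|H|$. Then $0\le\varepsilon<d-\frac v3\le\frac23$.

\medskip
{\bf Claim 1.} $\Gamma$ has no loop and no triangle, and $v=3d-1$.

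For $w\in V$, put $f(w)=|A\cap w|/|H|$. The sum of $f$ over $N(o)$ is $d-\varepsilon$. In particular, every $w\in N(o)$ contains an element $a$ of $A$. The set $aA$ is disjoint from $A$, and it covers the cosets adjacent to $w$ except for $\varepsilon|H|$ elements. Hence $f(w')\le\varepsilon$ for every neighbor $w'$ of $w$.

If two distinct vertices $w,w'\in N(o)$ were adjacent, we would have $2-\varepsilon\le f(w)+f(w')\le2\varepsilon$, contradicting $\varepsilon<\frac23$. If there is a loop, then every vertex has one. Then $d-\varepsilon\le d\varepsilon$, that is, $\varepsilon\ge\frac d{d+1}$. This forces $d=1$ and $\varepsilon\geq\frac12$. But $v\ge2$, so $\varepsilon<\frac13$ in this case, a contradiction.

Thus $N(N(o))\subset V\setminus N(o)$, and (\ref{cauchy}) gives $2d-1\le v-d$. The claim follows.

\medskip
{\bf Claim 2.} Let $S$ be a nonempty independent set and let $C$ be the set of its common neighbors. Then $C\ne\emptyset$, $N(C)=V\setminus N(S)$ and $|N(C)|=|C|+d-1$.

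For $|S|=1$, this follows from Claim 1 and (\ref{cauchy}). Suppose that it holds for $S$, and that $S\cup\{z\}$ is independent. Put $F=N(z)$. Since $z\in V\setminus N(S)=N(C)$, we have $C\cap F\ne\emptyset$. The complement of $N(C\cup F)$ is $N(S)\cap F$, which contains $C\cap F$. So (\ref{cauchy}) applies to both $C\cap F$ and $C\cup F$, and
\begin{eqnarray*}
|C|+|F|+2(d-1)&\le&|N(C\cap F)|+|N(C\cup F)|\\
&\le&|N(C)\cap N(F)|+|N(C)\cup N(F)|\ =\ |C|+|F|+2(d-1).
\end{eqnarray*}
Equality holds throughout. Hence $|N(C\cap F)|=|C\cap F|+d-1$ and
$$N(C\cap F)=N(C)\cap N(F)=V\setminus N(S\cup\{z\}).$$
This proves Claim 2.

\medskip
By (\ref{cauchy}), distinct vertices have distinct neighborhoods. By Theorem \ref{pach}, $\Gamma$ is isomorphic to $\Gamma_d$.
\end{proof}

\begin{corollary}\label{types}
For every finite group, $\alpha(G)\le\max(\frac13,\nu(G))$. If $G$ is of type I or II, then $\alpha(G)=\nu(G)$.
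\end{corollary}

\begin{proof}
By (\ref{lower}), it is enough to show that $\nu(G)\ge\frac d{3d-1}$ whenever $G$ is transitive on $\Gamma_d$. This is clear if $G$ has a subgroup of index $2$, since $\nu(G)=\frac12$. Suppose that it has none. Then $d\ge2$. Two vertices of $\Gamma_d$ have exactly $d-1$ common neighbors if and only if they are consecutive in $\Z_{3d-1}$. So $G$ acts by rotations and reflections. There are no reflections, for otherwise the rotations would give a subgroup of index $2$. By transitivity, $\Z_{3d-1}$ is a quotient of $G$.
\end{proof}

\section{Reduction to a cyclic quotient}

In this section, $G$ is a nontrivial group of odd order and of type III, and $A$ is a product-free subset of density $a=|A|/|G|$. Since $G$ is solvable, we have $m\ge7$ and $\nu(G)\ge\frac27$.

\begin{lemma}\label{degree}
A nonlinear irreducible representation of $G$ has degree at least $7$.
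\end{lemma}

\begin{proof}
The degree divides the order of the image $G_0$, and hence is odd. Suppose that it is $3$ or $5$. By Theorem \ref{ito}, the Sylow $p$--subgroups of $G_0$ are normal for all $p\ge7$. The quotient of $G_0$ by their product is a nontrivial solvable group whose order has no prime divisor other than $3$ and $5$. So $G$ has a quotient of order $3$ or $5$, which is impossible in type III.
\end{proof}

\begin{lemma}\label{bias}
If $a\ge\frac27$, then $G$ has a nontrivial linear character $\chi$ such that
$$\E\,(1_A\,{\rm Re}\,\chi)\le-\frac{a^2}{1-a}.$$
\end{lemma}

\begin{proof}
Consider the self-adjoint operator on $L^2(G)$ given by
$$(T\psi)(x)=\frac1{2|G|}\sum_{g\in A}\big(\psi(xg)+\psi(xg^{-1})\big),$$
the inner product being normalized by $\E$. We have $T1=a$ and $\langle T1_A,1_A\rangle=0$. The function $\psi=1_A-a$ thus satisfies $\langle T\psi,\psi\rangle=-a^3$ and $\|\psi\|^2=a(1-a)$. So $T$ has an eigenvalue at most $-a^2/(1-a)$. Decomposing the regular representation, we find an irreducible unitary representation $\rho$ and a unit vector $\xi$ such that the function $\varphi(g)={\rm Re}\,\langle\rho(g)\xi,\xi\rangle$ satisfies
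\begin{equation}\label{hoff}
-\E\,(1_A\varphi)\ge\frac{a^2}{1-a}\ge\frac{2a}5 .
\end{equation}
Clearly $\rho$ is nontrivial. It remains to show that its degree $D$ is $1$.

Suppose the contrary. Then $D\ge7$ by Lemma \ref{degree}. Since $\rho$ is not equivalent to its complex conjugate, Schur's orthogonality relations give
$$\E\,\varphi=0,\qquad\E\,\varphi^2=\frac1{2D}\le\frac1{14}.$$
The function $\varphi$ is positive definite. So is $\varphi^3$, and hence $\E\,\varphi^3\ge0$. Put
$$P(t)=\frac8{13}\Big(t-\frac18\Big)^2(1-t)=\frac8{13}\Big(\frac1{64}-\frac{17}{64}t+\frac54t^2-t^3\Big).$$
For $t\le1$, we have $P(t)\ge0$ and
$$P(t)+t+\frac{17}{104}=\frac8{13}\Big(t+\frac38\Big)^2(2-t)\ge0 .$$
As $\varphi\le1$, it follows that $-1_A\varphi\le\frac{17}{104}1_A+P(\varphi)$. Therefore
$$-\E\,(1_A\varphi)\le\frac{17a}{104}+\frac8{13}\Big(\frac1{64}+\frac5{56}\Big)=\frac{17a}{104}+\frac{47}{728}.$$
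Together with (\ref{hoff}), this gives $a\le\frac{235}{861}<\frac27$, a contradiction.
\end{proof}

Let now $\phi:G\to\Z_q$ be a surjective morphism with kernel $K$, where $q>1$. All the prime divisors of $q$ are $\equiv1\pmod6$, so $q=3k+1$ with $k$ even. Put
$$A_j=A\cap\phi^{-1}(j),\qquad f(j)=\frac{|A_j|}{|K|},\qquad\mu=\sum_jf(j)=aq .$$
Three {\em positive} numbers will be said to form a {\em triple} if they are equal, in some order, to $f(i),f(j),f(i+j)$ for some $i,j\in\Z_q$. We allow $i=j$.

\begin{lemma}\label{triple}
Let $x,y,z$ form a triple. There is an odd integer $t\ge3$ such that
\begin{equation}\label{ceil}
\lceil tx\rceil+\lceil ty\rceil+\lceil tz\rceil\le t+1 .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $x+y\le1$;
\item[(ii)] if $x\ge\frac12$, then $y,z<\frac12$ and $y+z\le\frac23$;
\item[(iii)] if $x>\frac23$, then $y+z\le\frac12$;
\item[(iv)] if $x,y>\frac13$, then $z\le\frac25$;
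\item[(v)] if $x=y$, then $4x+z\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $g\in A_i$ and $g'\in A_j$. Apply Theorem \ref{ek} to the subsets $g^{-1}A_i$ and $A_jg'^{-1}$ of $K$, and put $t=|K|/h$. Since $A_iA_j$ and $A_{i+j}$ are disjoint subsets of one coset of $K$, we get
$$tf(i+j)\le t+1-\lceil tf(i)\rceil-\lceil tf(j)\rceil .$$
The right side is an integer, whence (\ref{ceil}). The number $t$ divides $|G|$, and (\ref{ceil}) excludes $t=1$.

Assertion (i) follows from $\lceil tz\rceil\ge1$. In (ii), we have $\lceil tx\rceil\ge\frac{t+1}2$, and hence $\lceil ty\rceil+\lceil tz\rceil\le\frac{t+1}2\le\frac{2t}3$. Each of the two terms is then at most $\frac{t-1}2$. In (iii), we have $\lceil tx\rceil\ge\frac{2t+1}3$, and hence $2\le\lceil ty\rceil+\lceil tz\rceil\le\frac{t+2}3$. So $t\ge4$ and $\frac{t+2}3\le\frac t2$. In (iv), both $\lceil tx\rceil$ and $\lceil ty\rceil$ are at least $\frac{t+1}3$, so $\lceil tz\rceil\le\lfloor\frac{t+1}3\rfloor\le\frac{2t}5$. In (v), the integer $r=t-2\lceil tx\rceil$ is odd and $1\le\lceil tz\rceil\le r+1$. Hence $r\ge1$ and $tz\le2r\le2t(1-2x)$.
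\end{proof}

Since $f\le1$, assertion (i) shows that, for all $j$ and $l$,
\begin{equation}\label{pairs}
f(j)+f(2j)\le1,\qquad\mbox{and}\qquad f(j)+f(j+l)\le1\ \mbox{ if }f(l)>0 .
\end{equation}
For $s\geq 0$, we write $U_s=\{j:f(j)>s\}$ and $u(s)=|U_s|$. Thus $\mu=\int_0^1u(s)\,ds$.

\begin{lemma}\label{dense}
Suppose that $q$ is a prime and that $M=\max f\ge\frac12$. Then $\mu\le k$.
\end{lemma}

\begin{proof}
Let $f(i)=M$. Lemma \ref{triple}(ii), applied to the sums $i+i$ and $i+0$, shows that $f(2i)=f(0)=0$. In particular $i\ne0$. The residues other than $0,i,2i$ split into the $\frac{q-3}2$ pairs
$$\{3i,4i\},\ \{5i,6i\},\ \dots,\ \{(q-2)i,(q-1)i\}.$$
If both values of $f$ on such a pair are positive, they form a triple with $M$.

{\bf Case} 1. $M\le\frac23$.

By Lemma \ref{triple}(ii), each pair contributes at most $\frac23$ to $\mu$. So $\mu\le\frac23+\frac{q-3}3=k$.

{\bf Case} 2. $\frac23<M\le\frac34$.

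By Lemma \ref{triple}(iii), the sum of $\min(f,\frac12)$ on each pair is at most $\frac12$. The set $U_{1/2}$ is sum-free, so $u(\frac12)\le k$. Therefore
$$\mu\le\frac12+\frac{q-3}4+\Big(M-\frac12\Big)k\le k .$$

{\bf Case} 3. $M>\frac34$.

Put $\sigma=u(0)$. There is nothing to prove if $\sigma\le k$. If $\sigma=k+1$, there are $j,l,j+l\in U_0$, and $l\ne0$ since $f(0)=0$. By (\ref{pairs}), the two residues $j$ and $j+l$ contribute together at most $1$, so $\mu\le k$.

Assume that $\sigma\ge k+2$. For $1-M<s<\frac12$, the sets $U_s$ and $U_{1-s}$ are nonempty, and their sum avoids $U_0$ by Lemma \ref{triple}(i). By (\ref{cd}), $u(s)+u(1-s)\le q+1-\sigma$. Hence
$$\mu\le(1-M)\sigma+\Big(M-\frac12\Big)(q+1-\sigma).$$
The right side decreases with $\sigma$. Its value at $k+2$ is $Mk+2(1-M)\le k$.
\end{proof}

\section{Groups of odd order}

\begin{theorem}\label{odd}
Let $G$ be a finite group of odd order. Then $\alpha(G)=\nu(G)$.
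\end{theorem}

\begin{proof}
By Corollary \ref{types}, we may assume that $G$ is nontrivial and of type III. Suppose that $A$ is a product-free subset of density $a>\nu(G)\ge\frac27$. Let $\chi$ be given by Lemma \ref{bias} and let $q$ be its order. Write $\chi(g)=\exp(2\pi\sqrt{-1}\,\phi(g)/q)$ with $\phi:G\to\Z_q$, and keep the notation of Section 4. Put
$$b=-\sum_jf(j)\cos\frac{2\pi j}q .$$
Since $\nu(G)\ge k/q$, we have
\begin{equation}\label{goal}
\mu>k\qquad\mbox{and}\qquad b\ge\frac{\mu^2}{q-\mu}>\frac{k^2}{q-k}.
\end{equation}
Observe that $\frac{k^2}{q(q-k)}$ increases with $q$. Also, if $q$ is a prime, then $f<\frac12$ everywhere by Lemma \ref{dense}.

\medskip
{\bf Claim 1.} $q\ne7$.

Suppose that $q=7$. Put $w_j=1-\cos\frac{2\pi j}7$, so that
$$w_1=0.376\ldots,\quad w_2=1.222\ldots,\quad w_3=1.900\ldots,\quad w_1+w_2+w_3=\tfrac72 .$$
Let $(x,y,z)$ be $(f(4),f(2),f(1))$ or $(f(3),f(5),f(6))$, and put $L=w_3x+w_2y+w_1z$. The sum of the two values of $L$ is $b+\mu$. By Lemma \ref{triple}(v), and since $f<\frac12$, we have $4f(j)+f(2j)\le2$ for all $j$. Hence
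$$4x+z\le2,\qquad4y+x\le2,\qquad4z+y\le2 .$$
If $x\le\frac25$, the last two inequalities give
$$L-\frac75\le w_3\Big(x-\frac25\Big)+\Big(w_2-\frac{w_1}4\Big)\Big(y-\frac25\Big)\le\Big(w_3-\frac{w_2}4\Big)\Big(x-\frac25\Big)\le0 .$$
If $x>\frac25$, then $y\le\frac13$ by Lemma \ref{triple}(iv), since $y,y,x$ form a triple unless $y=0$. As $4w_1<w_3$, the first inequality gives $L\le\frac{w_3}2+\frac{w_2}3<\frac75$.

Thus $b+\mu\le\frac{14}5$. By (\ref{goal}), $b+\mu>\frac45+2$, a contradiction.

\medskip
{\bf Claim 2.} $q$ is not a prime.

Suppose that $q\ge13$ is a prime, so that $k\ge4$. By (\ref{beta}), $b\le\int_0^{1/2}\beta(u(s))\,ds$. The function $\beta$ is concave on $[0,q]$ and symmetric about $q/2$.

By Lemma \ref{triple}(iv), $U_{2/5}$ is sum-free. For $s\ge\frac25$ we have therefore $u(s)\le k$ and $\beta(u(s))\le\beta(k)$. The mean value of $u$ on $[0,\frac25]$ is at least
$$\frac52\Big(\mu-\frac k{10}\Big)>\frac{9k}4\ge q-k .$$
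By Jensen's inequality, the mean value of $\beta(u)$ on this interval is at most $\beta(q-k)=\beta(k)$. Hence $b\le\beta(k)/2$.

For $q=13$, this gives $b<1.72<\frac{16}9$. For $q\ge19$, we have $\sin(\pi k/q)<\frac{\sqrt3}2$ and $\sin(\pi/q)>3.12/q$, so that
$$\frac bq<0.14<\frac{36}{247}\le\frac{k^2}{q(q-k)} .$$
Both conclusions contradict (\ref{goal}).

\medskip
By Claim 2, and since the prime divisors of $q$ are $\equiv1\pmod 6$, we have $q=49$ or $q\ge91$.

\medskip
{\bf Claim 3.} $f(l)=f(-l)=0$ for $0\le l\le k/2$.

Suppose that this fails for some $l$. Put
$$g(j)=f(j)+f(j+l),\qquad c_j=-\cos\frac{(2j+l)\pi}q .$$
By (\ref{pairs}), $0\le g\le1$. Also $\sum g(j)=2\mu>2k$ and $\sum c_jg(j)=2b\cos(\pi l/q)$.

Let $J$ be a set of $2k$ residues with the largest values of $c_j$. At most $\frac{q+1}2\le2k$ of the $c_j$ are positive. So there is a $\tau\ge0$ such that $c_j+\tau\ge0$ on $J$ and $c_j+\tau\le0$ outside $J$. Put
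$$R=\sum_j|c_j+\tau|\,|g(j)-1_J(j)| .$$
Using (\ref{beta}), we obtain
\begin{equation}\label{shift}
2b\cos\frac{\pi l}q=\sum_{j\in J}c_j-R-\tau(2\mu-2k)\le\beta(2k)-R .
\end{equation}
We show that (\ref{shift}) contradicts (\ref{goal}).

{\bf Case} 1. $q\ge91$.

We have $2\cos(\pi l/q)>\sqrt3$, $\sin(\pi/q)>3.14/q$ and
$$\sin\frac{2\pi k}q=\sin\Big(\frac\pi3+\frac{2\pi}{3q}\Big)\le\frac{\sqrt3}2+\frac\pi{3q}<0.878 .$$
Hence $\frac bq<0.1615<\frac{900}{5551}\le\frac{k^2}{q(q-k)}$.

{\bf Case} 2. $q=49$ and $l\le7$.

Here $\frac{k^2}{q-k}=\frac{256}{33}>7.75$, while $\beta(32)<13.84$ and $2\cos(\pi l/49)>1.8$. So $b<7.7$.

{\bf Case} 3. $q=49$ and $l=8$.

Now $c_j=-\cos\frac{2\pi(j+4)}{49}$, and we may take $J=\{5,\dots,36\}$ and $\tau=\frac12$. By (\ref{pairs}), $f(16)+f(32)\le1$ and $f(33)+f(17)\le1$. It follows that
$$g(8)+g(32)\le1+g(0)+g(40),\qquad g(9)+g(33)\le1+g(1)+g(41).$$
So the sum of $|g(j)-1_J(j)|$ over these eight residues is at least $2$. For each of them, $j+4$ is congruent to $\pm4$, $\pm5$, $\pm12$ or $\pm13$. Since $\cos\frac{10\pi}{49}>0.8$ and $\cos\frac{24\pi}{49}<0.04$, we have $|c_j+\tau|>0.3$ for all eight. Thus $R\ge0.6$. As $2\cos\frac{8\pi}{49}>1.74$, we get $b<13.24/1.74<7.7$.

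This proves Claim 3.

\medskip
Let $I$ be the set of the $k$ residues $\pm j$ with $k/2<j\le k$. Doubling maps $I$ bijectively onto $\{k+1,\dots,2k\}$. By Claim 3, $f$ vanishes outside these two sets. Therefore, by (\ref{pairs}),
$$\mu=\sum_{j\in I}\big(f(j)+f(2j)\big)\le k,$$
contradicting (\ref{goal}). Hence $\alpha(G)\le\nu(G)$, and (\ref{lower}) completes the proof.
\end{proof}

\begin{corollary}
Let $G$ be a finite supersolvable group, for instance a nilpotent group. Then $\alpha(G)=\nu(G)=\alpha(G/G')$.
\end{corollary}

\begin{proof}
A supersolvable group of even order has a normal $2$--complement, and hence a subgroup of index $2$. It is thus of type I. The first equality now follows from Corollary \ref{types} and Theorem \ref{odd}. Applying it to $G/G'$ gives the second one.
\end{proof}

\end{document}
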